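# Matrix-norm BMO spaces, the mixed paraproduct, and the bi-parameter T1 theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martikainen and Orponen showed that a space-independent mixed bi-parameter paraproduct is bounded exactly when one associated matrix is bounded. We treat arbitrary coefficients. Product BMO can be described through the Hilbert–Schmidt norm of a matrix-valued symbol, and we replace this norm by other matrix norms. The operator norm gives a necessary condition for boundedness, and describes exactly the possible values of $T_1(1)$ for bounded dyadically local operators. The regular norm characterises unconditional boundedness, which solves a problem of Martikainen and Orponen. Every Schatten $p$-norm with $p<\infty$ gives a sufficient condition, and we find the smallest unitarily invariant norm that does so. As a consequence, we weaken the partial-adjoint hypothesis in Journé's T1 theorem and prove a corresponding necessary condition.

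## 1. Introduction

Scalars are real. Let $\mathcal D_i$ be the dyadic intervals of length $2^{-i}$, let $E_i$ be the corresponding conditional expectation, and put $\mathcal D=\bigcup_i\mathcal D_i$. We write $R=I\times J$ for dyadic rectangles, $h_I$ and $h_R=h_I\otimes h_J$ for $L^2$-normalised Haar functions, and $\langle\cdot\rangle_E$ for averages.

The *mixed paraproduct* with coefficients $\lambda=(\lambda_R)=(\lambda_{IJ})$ is defined on finite Haar sums by
$$P_\lambda(f,g)=\sum_{I,J}\lambda_{IJ}\Big\langle f,h_I\otimes\frac{1_J}{|J|}\Big\rangle\Big\langle g,\frac{1_I}{|I|}\otimes h_J\Big\rangle .$$
Its norm on $L^2(\mathbb R^2)$ is $\|P_\lambda\|$. It is *unconditionally bounded* if $\sup_{\epsilon_R=\pm1}\|P_{\epsilon\lambda}\|=\|P_{|\lambda|}\|$ is finite.

Matrices are indexed by scales $i,j\in\mathbb Z$. In a formula for an $(i,j)$ entry at $z=(x,y)$, the letters $I,J$ denote the intervals with $x\in I\in\mathcal D_i$ and $y\in J\in\mathcal D_j$. With this convention, set
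$$M_\lambda(z)_{ij}=|R|^{-1/2}\lambda_R .$$
We write $s_1(A)\ge s_2(A)\ge\dots$ for singular values and $S^p$ for the Schatten norms, so that $S^\infty$ is the operator norm.

### 1.1. Previous results

Journé's T1 theorem [J] (see also [PV, Ma, SW]) gives $L^2$-boundedness of a weakly bounded bi-parameter singular integral $T$ when $T1$, $T^*1$, $T_1(1)$ and $T_1^*(1)$ lie in product BMO. Here $T_1$ is the partial adjoint. Journé showed that the first two conditions are necessary and the last two are not. The last two serve to bound mixed paraproducts, through the known estimate
$$\|P_\lambda\|\lesssim\|\lambda\|_{\rm prod}:=\sup_\Omega\Big(\frac1{|\Omega|}\sum_{R\subset\Omega}\lambda_R^2\Big)^{1/2}.\tag{1.1}$$
Throughout, $\Omega$ ranges over unions of dyadic rectangles with $0<|\Omega|<\infty$.

For a matrix $A=(A_{ij})_{i,j\ge0}$, let $L(A)$ be the sequence with $M_{L(A)}=A1_{[0,1)^2}$. The main theorem of Martikainen and Orponen [MO] is
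$$\|P_{L(A)}\|=\|A\|_{S^\infty}.$$
For general $\lambda$ they proved
$$\|P_\lambda\|\le\operatorname*{ess\,sup}_z\|M_\lambda(z)\|_{S^\infty},\tag{1.2}$$
$$\sum_{J\subset J_0}\lambda_{IJ}^2\le\|P_\lambda\|^2|I||J_0|,\quad\text{and symmetrically in }I,J.\tag{1.3}$$
They showed that neither of the sufficient conditions (1.1), (1.2) is necessary, even for unconditional boundedness. They left open the characterisation of both kinds of boundedness.

More recently, Shaabani [Sh] determined the norms of the other bi-parameter paraproducts in most ranges of exponents. For $P_\lambda$ he obtained the $L^p$ version of (1.2). These are the best general results known to me.

### 1.2. New results

**Definition.** A *symbol* of $\lambda$ is a matrix-valued function $M$ on $\mathbb R^2$, with locally integrable entries, such that
$$\langle M_{ij}\rangle_R=|R|^{-1/2}\lambda_R\qquad\text{for all }R\in\mathcal D_i\times\mathcal D_j .$$
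For a matrix norm $Y$, let
$$\|\lambda\|_{\mathrm{BMO}(Y)}=\inf\big\{\operatorname*{ess\,sup}_z\|M(z)\|_Y:\ M\text{ is a symbol of }\lambda\big\}.$$

By the usual $H^1$–BMO duality, $\mathrm{BMO}(S^2)$ is dyadic product BMO; see Section 2.

Call a bounded operator $T$ on $L^2(\mathbb R^2)$ *local* if
$$\langle T(h_I\otimes u),v\otimes h_J\rangle=\langle T(h_I\otimes 1_Ju),1_Iv\otimes h_J\rangle$$
for all $I,J$ and all $u,v\in L^2(\mathbb R)$. For such an operator, the Haar coefficients of $T_1(1)$ are
$$\sigma(T)_{IJ}:=\langle T(h_I\otimes1_J),1_I\otimes h_J\rangle .$$

**Theorem 1 (necessity).** *For every sequence $\lambda$,*
$$\tfrac1\pi\|\lambda\|_{\mathrm{BMO}(S^\infty)}\le\inf\{\|T\|:\ T\text{ local},\ \sigma(T)=\lambda\}\le\|\lambda\|_{\mathrm{BMO}(S^\infty)} .$$
*In particular, $\|\lambda\|_{\mathrm{BMO}(S^\infty)}\le\pi\|P_\lambda\|$.*

Every symbol of $L(A)$ satisfies $\int_{[0,1)^2}M_{ij}=A_{ij}$ for $i,j\geq 0$, so $\|L(A)\|_{\mathrm{BMO}(S^\infty)}=\|A\|_{S^\infty}$. The local operator that we construct from the symbol $A1_{[0,1)^2}$ is $P_{L(A)}$. Thus Theorem 1 extends the main theorem of [MO] to all sequences, at the cost of the constant $\pi$. It also contains (1.3) up to that constant, since (1.3) follows from bounds on the individual rows and columns of a symbol.

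Next, let $\|A\|_{\rm reg}=\|(|A_{ij}|)\|_{S^\infty}$. Let $K(\lambda)$ be the infimum of all $K$ for which there are numbers $w_{IJ}>0$ with
$$\sum_{J\subset J_0}|\lambda_{IJ}|\,w_{IJ}\le K|J_0|\quad\text{for all }I,J_0,\qquad \sum_{I\subset I_0}\frac{|\lambda_{IJ}|}{w_{IJ}}\le K|I_0|\quad\text{for all }I_0,J.\tag{1.4}$$

**Theorem 2 (unconditional boundedness).** *For every sequence $\lambda$,*
$$K(\lambda)\le\|P_{|\lambda|}\|\le4K(\lambda),\qquad \|\lambda\|_{\mathrm{BMO}({\rm reg})}\le\|P_{|\lambda|}\|\le4\|\lambda\|_{\mathrm{BMO}({\rm reg})}.$$

For signed coefficients, put $\lambda^\Omega_R=\lambda_R1_{\{R\subset\Omega\}}$ and define
$$\|A\|_{\mathcal L}=\sum_{n\ge1}\frac{1+\log n}{n}\,s_n(A),\qquad \|\lambda\|_{\rm Car}=\sup_\Omega\Big(\frac1{|\Omega|}\int\|M_{\lambda^\Omega}(z)\|_{S^\infty}^2\,dz\Big)^{1/2}.$$
Hölder's inequality gives $\|A\|_{\mathcal L}\le C_p\|A\|_{S^p}$ for every $p<\infty$. Replacing $S^\infty$ by $S^2$ in $\|\lambda\|_{\rm Car}$ gives exactly $\|\lambda\|_{\rm prod}$. Hence both parts of the next theorem strengthen (1.1).

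**Theorem 3 (sufficiency).** *For every sequence $\lambda$:*

*(a) $\|P_\lambda\|\lesssim\|\lambda\|_{\mathrm{BMO}(\mathcal L)}$;*

*(b) $\|P_\lambda\|\lesssim\|\lambda\|_{\rm Car}$.*

So $\mathrm{BMO}(S^p)$ is sufficient for every $p<\infty$ and necessary for $p=\infty$. Example 6.1 shows that (a) cannot be obtained by splitting $\lambda$ between (1.1) and (1.2).

**Theorem 4 (optimality).**

*(a) Let $Y$ be a matrix norm depending only on singular values. If $\|P_\lambda\|\le K\|\lambda\|_{\mathrm{BMO}(Y)}$ for all finitely supported $\lambda$, then $\|A\|_{\mathcal L}\le4\pi^2K\|A\|_Y$ for all finite matrices $A$.*

*(b) For sequences supported on the scales $1\le i,j\le N$,*
$$\tfrac1\pi\|\lambda\|_{\mathrm{BMO}(S^\infty)}\le\|P_\lambda\|\lesssim(1+\log N)^2\|\lambda\|_{\mathrm{BMO}(S^\infty)} .$$
*If $Y$ is any norm on $N\times N$ matrices and $c_1\|\lambda\|_{\mathrm{BMO}(Y)}\le\|P_\lambda\|\le c_2\|\lambda\|_{\mathrm{BMO}(Y)}$ for all these sequences, with $c_1>0$, then $c_2/c_1\ge(\log N)^2/(4\pi^2)$.*

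We do not obtain a single condition equivalent to the conditional boundedness of $P_\lambda$. Theorem 4(b) shows that no condition of the form $\mathrm{BMO}(Y)$ can be one.

The last theorem concerns non-dyadic operators. Its terms are defined in Section 7, and distributions are identified with their Haar coefficients.

**Theorem 5 (T1 theorem).** *Let $T$ be a weakly bounded Journé operator on $\mathbb R\times\mathbb R$ with constant $\gamma$. Then*
$$\|T\|\lesssim\gamma+\|T1\|_{\rm prod}+\|T^*1\|_{\rm prod}+\|T_1(1)\|_{\mathrm{BMO}(\mathcal L)}+\|T_1^*(1)\|_{\mathrm{BMO}(\mathcal L)} .$$
*Either $\mathrm{BMO}(\mathcal L)$ norm may be replaced by the $\mathrm{Car}$ or $\mathrm{BMO}({\rm reg})$ norm. Conversely,*
$$\|T_1(1)\|_{\mathrm{BMO}(S^\infty)}+\|T_1^*(1)\|_{\mathrm{BMO}(S^\infty)}\lesssim\gamma+\|T\| .$$

Implicit constants are absolute, except that in Theorem 5 and Section 7 they depend on the Hölder exponent of the kernels.

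## 2. Preliminaries

Write $f=\sum_Ih_I\otimes f_I$ and $g=\sum_Jg_J\otimes h_J$. Then
$$P_\lambda(f,g)=\sum_{I,J}\lambda_{IJ}\langle f_I\rangle_J\langle g_J\rangle_I .\tag{2.1}$$
Define $\ell^2$-valued functions $a=(a_i)$ and $b=(b_j)$ by
$$a_i(z)=|I|^{-1/2}f_I(y),\qquad b_j(z)=|J|^{-1/2}g_J(x).$$
They satisfy $\|a\|_{L^2(\ell^2)}=\|f\|_2$ and $\|b\|_{L^2(\ell^2)}=\|g\|_2$.

Let $\alpha_j=E_ja$, with the expectation taken in $y$, and $\beta_i=E_ib$, with the expectation taken in $x$. Their coordinates are
$$\alpha_j(i)=|I|^{-1/2}\langle f_I\rangle_J,\qquad \beta_i(j)=|J|^{-1/2}\langle g_J\rangle_I .$$
Integrating over each rectangle separately gives, for finite Haar sums and every symbol $M$ of $\lambda$,
$$P_\lambda(f,g)=\int\sum_{i,j}(M_\lambda)_{ij}\,a_ib_j,\tag{2.2}$$
$$P_\lambda(f,g)=\int\sum_{i,j}M_{ij}\,\alpha_j(i)\beta_i(j).\tag{2.3}$$
Identity (2.2) is from [MO].

For a finitely supported family $(F_R)$, let $F(z)$ be the matrix with $F(z)_{ij}=F_{I\times J}$.

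**Lemma 2.1.** *Let $p\in\{2,\infty\}$, with conjugate exponent $p'$. Suppose that*
$$\Big|\sum_R|R|^{1/2}\lambda_RF_R\Big|\le K\int\|F(z)\|_{S^{p'}}\,dz$$
*for all finitely supported $(F_R)$. Then $\|\lambda\|_{\mathrm{BMO}(S^p)}\le K$.*

*Proof.* Extend the functional to $L^1(\mathbb R^2;S^{p'})$ by Hahn–Banach. Since $S^{p'}$ is separable with dual $S^p$, the extension is represented by a weak\* measurable function $M$ with $\|M(z)\|_{S^p}\le K$ a.e. Testing on a family supported at one rectangle gives $\int_RM_{ij}=|R|^{1/2}\lambda_R$. ∎

For $p=2$, the hypothesis holds with $K=C\|\lambda\|_{\rm prod}$. This is the $H^1$–BMO inequality, proved for example in [MO, Section 4.1]. Conversely, every symbol satisfies $\sum_{R\subset\Omega}\lambda_R^2\le\int_\Omega\|M\|_{S^2}^2$ by Jensen's inequality. Hence $\|\lambda\|_{\mathrm{BMO}(S^2)}\approx\|\lambda\|_{\rm prod}$.

Let $Q_\theta(f,g)=\sum_R\theta_R\langle f\rangle_R\langle g,h_R\rangle$ be the standard paraproduct. The same inequality and the strong maximal theorem give the classical bound $\|Q_\theta\|\lesssim\|\theta\|_{\rm prod}$.

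**Lemma 2.2.** *Suppose that the form*
$$U(f,g)=P_\lambda(f,g)+P_\mu(g,f)+Q_\theta(f,g)+Q_\vartheta(g,f)\tag{2.4}$$
*is $L^2$-bounded on finite Haar sums. Then its bounded extension is local, and $\sigma(U)=\lambda$.*

*Proof.* Let $f=h_I\otimes u$ and $g=v\otimes h_J$, where $u,v$ are finite Haar sums. The first term of (2.4) is $\lambda_{IJ}\langle u\rangle_J\langle v\rangle_I$. Since $\langle h_I\rangle_{I'}=0$ unless $I'\subsetneq I$, the other three terms are linear combinations of
$$\langle u,h_{J'}\rangle\langle v,h_{I'}\rangle,\quad \langle u\rangle_J\langle v,h_{I'}\rangle,\quad \langle u,h_{J'}\rangle\langle v\rangle_I\qquad(I'\subsetneq I,\ J'\subsetneq J).$$
So $U(f,g)$ depends only on $1_Ju$ and $1_Iv$. It equals $\lambda_{IJ}$ if $u=1$ on $J$ and $v=1$ on $I$.

Every compactly supported dyadic step function is an $L^2$ limit of finite Haar sums that agree with it on a prescribed bounded interval. To see this, cancel its integral over each half-line using a multiple of the indicator of a long, distant dyadic interval. Both conclusions therefore extend to dyadic step functions. Locality then extends to $L^2$ by density. ∎

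## 3. A causal factorisation and the proof of Theorem 1

The singular value decomposition writes $F_{ij}=\langle\xi_i,\eta_j\rangle$ with $\sum|\xi_i|^2=\sum|\eta_j|^2=\|F\|_{S^1}$, but each vector depends on the whole matrix. The key point is that, at the cost of a constant, $\xi_i$ can be chosen without knowing later rows and $\eta_j$ without knowing later columns.

**Lemma 3.1.** *For each $N$ there are a Hilbert space $H$ and maps $\xi_i,\eta_j:\mathbb R^{N\times N}\to H$, $1\le i,j\le N$, such that for every $F$:*

1. *$\xi_i(F)$ depends only on the first $i$ rows of $F$, and $\eta_j(F)$ only on the first $j$ columns;*
2. *$F_{ij}=\langle\xi_i(F),\eta_j(F)\rangle$;*
3. *$\sum_i|\xi_i(F)|^2\le\pi\|F\|_{S^1}$ and $\sum_j|\eta_j(F)|^2\le\pi\|F\|_{S^1}$.*

*Proof.* For $t>0$ take the Cholesky factorisation $t^2\mathrm{Id}+FF^\top=L_tL_t^\top$, where $L_t$ is lower triangular with positive diagonal. It depends smoothly on $t$. Put
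$$A_t=tL_t^{-1},\qquad C_t=L_t^{-1}F .$$
The leading $i\times i$ block of $L_t^{-1}$ is determined by the leading $i\times i$ block of $FF^\top$. Hence the $i$th rows of $A_t$, of its derivative $\dot A_t$, and of $C_t$ depend only on the first $i$ rows of $F$.

We have $A_tA_t^\top+C_tC_t^\top=\mathrm{Id}$, so $A_t$ and $C_t$ are contractions. Also $A_t\to\mathrm{Id}$ as $t\to\infty$.

Write $s_n=s_n(F)$. The matrix $C_t^\top C_t=F^\top(t^2\mathrm{Id}+FF^\top)^{-1}F$ has eigenvalues $s_n^2/(t^2+s_n^2)$. Therefore
$$\int_0^\infty\|C_t\|_{S^2}^2\,dt=\frac\pi2\|F\|_{S^1}.\tag{3.1}$$

Next differentiate the identity $A_t(\mathrm{Id}+t^{-2}FF^\top)A_t^\top=\mathrm{Id}$. With $Z_t=t\dot A_tA_t^{-1}$, this gives
$$Z_t+Z_t^\top=2C_tC_t^\top .$$
Since $Z_t$ is lower triangular, $\|Z_t\|_{S^2}^2\le\frac12\|Z_t+Z_t^\top\|_{S^2}^2$. Since $t\dot A_t=Z_tA_t$ and $A_t$ is a contraction,
$$\int_0^\infty\|t\dot A_t\|_{S^2}^2\,dt\le2\sum_n\int_0^\infty\frac{s_n^4\,dt}{(t^2+s_n^2)^2}=\frac\pi2\|F\|_{S^1}.\tag{3.2}$$

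Let $B_t,D_t$ be the matrices $A_t,C_t$ constructed from $F^\top$ instead of $F$. The function
$$\Phi(t)=A_tFB_t^\top=tC_tB_t^\top$$
tends to $0$ as $t\to0$ and to $F$ as $t\to\infty$. Thus
$$F=\int_0^\infty\Phi'(t)\,dt=\int_0^\infty\big[(t\dot A_t)D_t^\top+C_t(t\dot B_t)^\top\big]\,dt .$$
The integral converges absolutely by (3.1) and (3.2).

Take $H=L^2((0,\infty);\mathbb R^{2N})$. Let $\xi_i(F)$ be the $i$th row of the block matrix $[\,t\dot A_t\ \ C_t\,]$, and let $\eta_j(F)$ be the $j$th row of $[\,D_t\ \ t\dot B_t\,]$. These have all three properties. ∎

*Proof of Theorem 1.* Let $T$ be local with $\sigma(T)=\lambda$, and let $(F_R)$ be finitely supported. Restrict $i,j$ to a finite interval of integers containing all scales that occur, and apply Lemma 3.1 to each matrix $F(x,y)$.

The rows of $F(x,y)$ with index at most $i$ do not change as $x$ moves within an interval $I\in\mathcal D_i$. The same holds for columns and $y$. We may therefore define
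$$u_I(y)=\xi_i(F(x,y))\quad(x\in I),\qquad v_J(x)=\eta_j(F(x,y))\quad(y\in J).$$
These are compactly supported step functions, and only finitely many are nonzero. Their values span a finite-dimensional subspace of $H$. Let $u_I^\nu,v_J^\nu$ be their coordinates in an orthonormal basis of that subspace. Property 2 gives the identity of algebraic tensors
$$\sum_\nu(1_Iv_J^\nu)\otimes(1_Ju_I^\nu)=F_{I\times J}\,1_I\otimes1_J .\tag{3.3}$$

Put $f^\nu=\sum_I|I|^{1/2}h_I\otimes u_I^\nu$ and $g^\nu=\sum_J|J|^{1/2}v_J^\nu\otimes h_J$. By property 3,
$$\sum_\nu\|f^\nu\|_2^2=\int\sum_i|\xi_i(F(z))|^2\,dz\le\pi\int\|F(z)\|_{S^1}\,dz,$$
and likewise for $g^\nu$. Locality, bilinearity and (3.3) give
$$\sum_\nu\langle Tf^\nu,g^\nu\rangle=\sum_{I,J}|R|^{1/2}\sum_\nu\langle T(h_I\otimes1_Ju_I^\nu),1_Iv_J^\nu\otimes h_J\rangle=\sum_R|R|^{1/2}\lambda_RF_R .$$
By Cauchy–Schwarz and Lemma 2.1, $\|\lambda\|_{\mathrm{BMO}(S^\infty)}\le\pi\|T\|$. By Lemma 2.2, this applies to every bounded $P_\lambda$.

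Conversely, given a symbol $M$ with bounded operator norm, define $\langle Tf,g\rangle=\int\sum_{i,j}M_{ij}a_ib_j$. Then $\|T\|\le\operatorname{ess\,sup}\|M\|_{S^\infty}$, and
$$\langle T(h_I\otimes u),v\otimes h_J\rangle=|R|^{-1/2}\iint_RM_{ij}(x,y)u(y)v(x)\,dx\,dy .$$
So $T$ is local and $\sigma(T)=\lambda$. ∎

## 4. Proof of Theorem 2

**Upper bounds.** The dyadic Carleson embedding theorem states that if $c_J\ge0$ and $\sum_{J\subset J_0}c_J\le K|J_0|$ for all $J_0$, then $\sum_Jc_J\langle u\rangle_J^2\le4K\|u\|_2^2$. Under (1.4), formula (2.1) therefore gives
$$|P_{|\lambda|}(f,g)|\le\Big(\sum|\lambda_{IJ}|w_{IJ}\langle f_I\rangle_J^2\Big)^{1/2}\Big(\sum\frac{|\lambda_{IJ}|}{w_{IJ}}\langle g_J\rangle_I^2\Big)^{1/2}\le4K\|f\|_2\|g\|_2 .$$

Changing the sign of $M_{ij}$ on rectangles of $\mathcal D_i\times\mathcal D_j$ shows that $\lambda$ and $|\lambda|$ have the same $\mathrm{BMO}({\rm reg})$ norm. We may thus assume $\lambda\ge0$ from now on.

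Let $a_i^*=\sup_j|\alpha_j(i)|$ and $b_j^*=\sup_i|\beta_i(j)|$. For any symbol $M$, (2.3) and Doob's inequality give
$$|P_\lambda(f,g)|\le\int\sum_{i,j}|M_{ij}|a_i^*b_j^*\le4\operatorname{ess\,sup}\|M\|_{\rm reg}\,\|f\|_2\|g\|_2 .$$

**Lower bounds.** We begin with the classical converse to Schur's test (compare [Ga]). Fix $K>\|P_\lambda\|$. On $\ell^2(\mathcal D;L^2)\oplus\ell^2(\mathcal D;L^2)$ consider the positivity-preserving operator
$$\mathcal G(u,v)=\Big(\Big(\sum_J\lambda_{IJ}\langle v_J\rangle_I\frac{1_J}{|J|}\Big)_I,\ \Big(\sum_I\lambda_{IJ}\langle u_I\rangle_J\frac{1_I}{|I|}\Big)_J\Big).$$
By (2.1), density and monotone convergence, its norm is $\|P_\lambda\|$.

Choose an element $e$ all of whose components are strictly positive, and let $(u,v)=\sum_{n\ge0}K^{-n}\mathcal G^ne$. All $u_I,v_J$ are strictly positive, and $\mathcal G(u,v)\le K(u,v)$. This says that the functions
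$$p_{ij}(z)=\frac{\lambda_{IJ}\langle v_J\rangle_I}{|J|\,u_I(y)},\qquad q_{ij}(z)=\frac{\lambda_{IJ}\langle u_I\rangle_J}{|I|\,v_J(x)}$$
satisfy
$$\sum_jp_{ij}\le K,\qquad\sum_iq_{ij}\le K\qquad\text{a.e.}\tag{4.1}$$

Integrate the first inequality over $y\in J_0$, and use $\langle u_I^{-1}\rangle_J\ge\langle u_I\rangle_J^{-1}$. This gives the first half of (1.4) with $w_{IJ}=\langle v_J\rangle_I/\langle u_I\rangle_J$. The second half is symmetric. Hence $K(\lambda)\le K$.

By (4.1) and Cauchy–Schwarz, the matrix $\widetilde M_{ij}=(p_{ij}q_{ij})^{1/2}$ has regular norm at most $K$ a.e. Jensen's inequality gives
$$\langle\widetilde M_{ij}\rangle_R=\frac{\lambda_R}{|R|^{1/2}}\,\langle u_I\rangle_J^{1/2}\langle u_I^{-1/2}\rangle_J\,\langle v_J\rangle_I^{1/2}\langle v_J^{-1/2}\rangle_I\ge\frac{\lambda_R}{|R|^{1/2}} .$$
Multiply $\widetilde M_{ij}$ on each $R\in\mathcal D_i\times\mathcal D_j$ by a suitable constant in $[0,1]$. The result is a symbol of $\lambda$ with regular norm at most $K$. Letting $K\downarrow\|P_\lambda\|$ finishes the proof. ∎

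## 5. Proof of Theorem 3

For (a), we estimate the integrand of (2.3) by chaining. Let $X$ be a finite subset of a Hilbert space with $0\in X$. Let $n(X,\varepsilon)$ be the least number of nonzero points in a set $X'$ such that $0\in X'\subset X$ and every point of $X$ is at distance at most $\varepsilon$ from $X'$. Put
$$V(X)=\sup_{\varepsilon>0}\varepsilon\,n(X,\varepsilon)^{1/2}.$$
For a sequence $\alpha=(\alpha_j)$ with finitely many values, write $V(\alpha)=V(\{0\}\cup\{\alpha_j:j\in\mathbb Z\})$.

**Lemma 5.1.** *Let $(\alpha_j)$ and $(\beta_i)$ be sequences of finitely supported vectors in $\ell^2(\mathbb Z)$, each taking finitely many values. For every matrix $M$,*
$$\Big|\sum_{i,j}M_{ij}\alpha_j(i)\beta_i(j)\Big|\lesssim\|M\|_{\mathcal L}V(\alpha)V(\beta).$$

*Proof.* By homogeneity, assume $V(\alpha)=V(\beta)=1$. Let $X=\{0\}\cup\{\alpha_j\}$. Since $n(X,\varepsilon)=0$ for $\varepsilon>1$, the set $X_0=\{0\}$ is a $1$-net of $X$. For $s\ge1$ choose a $2^{-s}$-net $X_s\subset X$ consisting of $0$ and at most $4^s$ other points. For large $s$ we have $X_s=X$.

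Assign to each point of $X_s$ a parent in $X_{s-1}$ within distance $2^{1-s}$, with $0$ assigned to $0$. Start at a fixed large level and follow parents. This writes $\alpha_j$ as a finite sum $\sum_{s\ge1}\alpha_j^s$, where $\alpha_j^s$ is the difference between a point of $X_s$ and its parent. Thus $j\mapsto\alpha_j^s$ takes at most $4^s$ nonzero values, each of norm at most $2^{1-s}$. Decompose $\beta_i=\sum_{t\ge1}\beta_i^t$ in the same way.

Fix $s,t$ and put $F_{ij}=\alpha_j^s(i)\beta_i^t(j)$. Partition the indices $j$ into the level sets $\omega$ of $\alpha^s$, with values $\alpha_\omega$. Partition the indices $i$ into the level sets $\eta$ of $\beta^t$, with values $\beta_\eta$. The block $\eta\times\omega$ of $F$ has rank at most one and norm $x_{\eta\omega}y_{\eta\omega}$, where
$$x_{\eta\omega}=|1_\eta\alpha_\omega|\le2^{1-s},\qquad y_{\eta\omega}=|1_\omega\beta_\eta|\le2^{1-t}.$$
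Moreover $\sum x_{\eta\omega}^2=\sum_\omega|\alpha_\omega|^2\le4$, and similarly $\sum y_{\eta\omega}^2\le4$. With $r=\max(s,t)$, it follows that
$$\|F\|_{S^1}\le\sum x_{\eta\omega}y_{\eta\omega}\le4,\qquad \|F\|_{S^\infty}\le\Big(\sum x_{\eta\omega}^2y_{\eta\omega}^2\Big)^{1/2}\le4\cdot2^{-r}.$$
By von Neumann's trace inequality,
$$\Big|\sum M_{ij}F_{ij}\Big|\le\sum_ns_n(M)s_n(F)\le4\cdot2^{-r}\sum_{n\le2^r}s_n(M).$$
There are $2r-1$ pairs $(s,t)$ with maximum $r$. The lemma follows because
$$\sum_{r\ge1,\ 2^r\ge n}(2r-1)2^{-r}\lesssim\frac{1+\log n}{n}.\qquad∎$$

The next lemma is a variant of the martingale jump inequalities of Pisier–Xu [PX] and Bourgain [Bo]. We need the supremum over $\varepsilon$ inside the integral, so we give a proof.

**Lemma 5.2.** *Let $a$ be a Hilbert-space-valued finite Haar sum on $\mathbb R$, and let $\alpha_j=E_ja$. Then $\int V(\alpha(y))^2\,dy\lesssim\|a\|_2^2$.*

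*Proof.* Put $d_k=\alpha_k-\alpha_{k-1}$, $W=\sum_k|d_k|^2$ and $a^*=\sup_j|\alpha_j|$. Because the filtration is dyadic, $|d_k|$ is constant on each interval of $\mathcal D_{k-1}$.

Fix $\varepsilon>0$. Choose an integer $\tau_0$ with $\alpha_{\tau_0}=0$, and define
$$\tau_{n+1}=\inf\{j>\tau_n:|\alpha_j-\alpha_{\tau_n}|>\varepsilon\},\qquad W_n=\sum_{\tau_n<k\le\tau_{n+1}}|d_k|^2 .$$
Let $N_\varepsilon$ be the number of $n\ge1$ with $\tau_n<\infty$. The points $\alpha_{\tau_n}$ form an $\varepsilon$-net of the path. Since $n(X,\varepsilon)$ is monotone in $\varepsilon$,
$$V(\alpha)^2\le4\sup_{\varepsilon\in2^{\mathbb Z}}\varepsilon^2N_\varepsilon .$$

Let $n\ge1$, and let $J\in\mathcal D_j$ be an interval on which $\tau_n=j$. On $J$ consider
$$m=\sum_{k>j}d_k\,1_{\{k\le\tau_{n+1}\}}\,1_{\{\sum_{j<l\le k}|d_l|^2\le\varepsilon^2/8\}} .$$
Both indicators are predictable, so orthogonality gives $\int_J|m|^2\le\varepsilon^2|J|/8$. On the set where $\tau_{n+1}<\infty$ and $W_n\le\varepsilon^2/8$, we have $|m|>\varepsilon$. That set therefore occupies at most $1/8$ of $J$, and
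$$\frac1{|J|}\int_J1_{\{\tau_{n+1}<\infty\}}e^{-24W_n/\varepsilon^2}\le\frac18+e^{-3}<\frac14 .$$
The functions $W_1,\dots,W_{n-1}$ are constant on $J$, and $\{\tau_1<\infty\}=\{a^*>\varepsilon\}$. Induction on $n$ gives
$$\int1_{\{\tau_n<\infty\}}e^{-24(W_1+\dots+W_{n-1})/\varepsilon^2}\le4^{1-n}|\{a^*>\varepsilon\}| .$$
Consequently
$$|\{N_\varepsilon=n,\ 24W<n\varepsilon^2\}|\le4(e/4)^n|\{a^*>\varepsilon\}| .$$
Since $\sum_nn(e/4)^n<\infty$, we obtain
$$\int\sup_{\varepsilon\in2^{\mathbb Z}}\varepsilon^2N_\varepsilon\le24\int W+\sum_{\varepsilon\in2^{\mathbb Z}}\varepsilon^2\int_{\{\varepsilon^2N_\varepsilon>24W\}}N_\varepsilon\lesssim\|a\|_2^2+\sum_{\varepsilon\in2^{\mathbb Z}}\varepsilon^2|\{a^*>\varepsilon\}| .$$
Doob's inequality bounds the last sum by $C\|a\|_2^2$. ∎

*Proof of Theorem 3(a).* Let $M$ be a symbol of $\lambda$. By (2.3) and Lemma 5.1,
$$|P_\lambda(f,g)|\lesssim\operatorname{ess\,sup}\|M\|_{\mathcal L}\,\|V(\alpha)\|_{L^2(\mathbb R^2)}\|V(\beta)\|_{L^2(\mathbb R^2)} .$$
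Apply Lemma 5.2 to $a(x,\cdot)$ for each $x$ and to $b(\cdot,y)$ for each $y$, and integrate. ∎

*Proof of Theorem 3(b).* We adapt the level-set argument of Chang and Fefferman [CF]. Let $f,g$ be finite Haar sums of norm one, and let $Sf=(\sum_R\langle f,h_R\rangle^21_R/|R|)^{1/2}$. Put $G=Sf+Sg$ and $U_k=\{G>2^k\}$.

Let $\Omega_k$ be the union of all $R$ with $|R\cap U_k|>|R|/2$. The strong maximal theorem gives $|\Omega_k|\lesssim|U_k|$. Define
$$\lambda^k=\lambda^{\Omega_k}-\lambda^{\Omega_{k+1}},\qquad f^k=\sum_{R\not\subset\Omega_{k+1}}\langle f,h_R\rangle h_R,$$
and define $g^k$ in the same way.

The numbers $\langle f_I\rangle_J$ and $\langle g_J\rangle_I$ involve only Haar coefficients of rectangles containing $I\times J$. So any rectangle contributing to (2.1) lies in $\Omega_k$ for all sufficiently negative $k$. For the same reason, $P_{\lambda^k}(f,g)=P_{\lambda^k}(f^k,g^k)$. As $\Omega_k$ is empty for large $k$,
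$$P_\lambda(f,g)=\sum_kP_{\lambda^k}(f^k,g^k).$$

If $R\not\subset\Omega_{k+1}$, then $|R\setminus U_{k+1}|\ge|R|/2$. The Littlewood–Paley inequality and the Fefferman–Stein inequality for the strong maximal operator on $L^4(\ell^2)$ therefore give
$$\|f^k\|_4\lesssim\|Sf^k\|_4\lesssim\|G1_{\{G\le2^{k+1}\}}\|_4,$$
and likewise for $g^k$.

We also have $\|M_{\lambda^k}\|_{L^2(S^\infty)}\le2\|\lambda\|_{\rm Car}|\Omega_k|^{1/2}$. The vectors $a,b$ associated with $f^k,g^k$ have $L^4(\ell^2)$ norms at most $C\|f^k\|_4$ and $C\|g^k\|_4$, by the one-parameter Littlewood–Paley inequality. Using (2.2), Hölder's inequality and then Cauchy–Schwarz,
$$\begin{aligned}|P_\lambda(f,g)|&\lesssim\|\lambda\|_{\rm Car}\sum_k|U_k|^{1/2}\Big(\int_{\{G\le2^{k+1}\}}G^4\Big)^{1/2}\\&\le\|\lambda\|_{\rm Car}\Big(\sum_k4^k|U_k|\Big)^{1/2}\Big(\sum_k4^{-k}\int_{\{G\le2^{k+1}\}}G^4\Big)^{1/2}\lesssim\|\lambda\|_{\rm Car}\|G\|_2^2 .\end{aligned}$$
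Finally, $\|G\|_2\le2$. ∎

## 6. Proof of Theorem 4

We use triangular truncation once in each variable. Its role in lower bounds for matrix-valued paraproducts is familiar from [NPTV, Me].

For $k\ge1$, let
$$\rho_k=\sum_{J\in\mathcal D_{k-1},\ J\subset[0,1)}|J|^{1/2}h_J$$
be the $k$th Rademacher function. It satisfies $E_j\rho_k=1_{\{j\ge k\}}\rho_k$.

Fix $n$, and write the indices $1\le i,j\le n^2$ as
$$i=1+pn+q,\qquad j=1+rn+s,\qquad0\le p,q,r,s<n .$$
There are finite Haar sums $f,g$ of norm one whose associated vectors, on $[0,1)^2$, are
$$a_i=n^{-1}\rho_{1+qn}(y),\qquad b_j=n^{-1}\rho_{1+sn}(x),$$
and which vanish at all other points and indices. On $[0,1)^2$ we then have
$$\alpha_j(i)\beta_i(j)=\rho_{1+qn}(y)\,\rho_{1+sn}(x)\,G_{ij},\qquad G_{ij}:=n^{-2}1_{\{q\le r\}}1_{\{s\le p\}} .$$

Given an $n^2\times n^2$ matrix $B$, let $\lambda^B$ be the finitely supported sequence with symbol
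$$M_{ij}(x,y)=\rho_{1+qn}(y)\,B_{ij}\,\rho_{1+sn}(x).$$
This symbol vanishes off $[0,1)^2$. On $[0,1)^2$ it differs from $B$ by row and column signs, so it has the same singular values as $B$. By (2.3),
$$\|P_{\lambda^B}\|\ge\sum_{i,j}B_{ij}G_{ij}.\tag{6.1}$$

Up to a permutation of columns, $G=n^{-2}\Delta\otimes\Delta^\top$, where $\Delta$ is the $n\times n$ lower triangular matrix of ones. The singular values of $\Delta$ are classical:
$$s_k(\Delta)=\Big(2\sin\frac{(2k-1)\pi}{4n+2}\Big)^{-1}\ge\frac n{\pi k}.$$
Thus the singular values of $G$ can be indexed by pairs $1\le k,l\le n$ so that the one with index $(k,l)$ is at least $(\pi^2kl)^{-1}$. In particular,
$$\|G\|_{S^1}\ge\pi^{-2}\log^2(n+1).\tag{6.2}$$

For $1\le m\le n/4$, put $X=4m/(1+\log m)$. Then $2\sqrt m\le X\le n$, and so $\log X\ge(1+\log m)/2$. The number of pairs with $kl\le X$ is
$$\sum_{k\le X}\lfloor X/k\rfloor\ge\tfrac12X\log X\ge m.$$
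Hence
$$s_m(G)\ge\frac{1+\log m}{4\pi^2m}\qquad(1\le m\le n/4).\tag{6.3}$$

*Proof of (a).* Given a nonzero finite matrix $A$, take $n=4\operatorname{rank}A$. Let $B$ have the singular values of $A$ and the singular vectors of $G$. By (6.1) and (6.3),
$$\frac{\|A\|_{\mathcal L}}{4\pi^2}\le\sum_ms_m(A)s_m(G)\le\|P_{\lambda^B}\|\le K\|\lambda^B\|_{\mathrm{BMO}(Y)}\le K\|A\|_Y .\qquad∎$$

*Proof of (b).* A symbol of such a sequence may be compressed to the indices $1,\dots,N$. On $N\times N$ matrices, $\|\cdot\|_{\mathcal L}\lesssim(1+\log N)^2\|\cdot\|_{S^\infty}$. The first assertion therefore follows from Theorems 1 and 3(a).

For the second, let $A$ be an $N\times N$ matrix. Every $N\times N$ symbol of $L(A)$ has average $A$ over $[0,1)^2$. Using (1.2),
$$c_1\|A\|_Y\le c_1\|L(A)\|_{\mathrm{BMO}(Y)}\le\|P_{L(A)}\|\le\|A\|_{S^\infty}.$$
Take $n=\lfloor\sqrt N\rfloor$, and choose an orthogonal matrix $B$ with $\sum B_{ij}G_{ij}=\|G\|_{S^1}$. The last inequality gives $\|\lambda^B\|_{\mathrm{BMO}(Y)}\le1/c_1$. By (6.1) and (6.2),
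$$\frac{c_2}{c_1}\ge\|P_{\lambda^B}\|\ge\frac{\log^2(n+1)}{\pi^2}\ge\frac{(\log N)^2}{4\pi^2}.\qquad∎$$

**Example 6.1.** We construct $\lambda$ with $\|\lambda\|_{\mathrm{BMO}(\mathcal L)}\lesssim(1+\log N)^2$ for which any splitting between (1.1) and (1.2) costs at least $\sqrt N/2$.

For $1\le t\le N+1$, let
$$\Omega_t=[0,1)\times\{y:\rho_1(y)=\rho_{N+1}(y)=\dots=\rho_{(t-1)N+1}(y)=1\}.$$
For $t\le N$, let block $t$ consist of the entries with $1\le i\le N$ and $(t-1)N<j\le tN$. Let $\lambda$ have the symbol whose block $t$ is $2\cdot1_{\Omega_t\setminus\Omega_{t+1}}\mathrm{Id}_N$ and whose other entries vanish. At each point at most one block is nonzero, which gives the claimed $\mathrm{BMO}(\mathcal L)$ bound. Block $t$ of $M_\lambda$ is $1_{\Omega_t}\mathrm{Id}_N$.

Suppose $\lambda=\lambda'+\lambda''$ with $\operatorname{ess\,sup}\|M_{\lambda'}\|_{S^\infty}\le K$ and $\|\lambda''\|_{\rm prod}\le K$. Denote the blocks of $M_{\lambda'}$ and $M_{\lambda''}$ by $M_t'$ and $M_t''$. Bounding each row gives $\sum_t\|M_t'\|_{S^2}^2\le NK^2$ a.e.

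As a function of $y$, the block $M_t'$ is constant on the intervals of $\mathcal D_{tN}$. So $\|M_t'\|_{S^2}^2$ has the same average over $\Omega_t$ as over $\Omega_{N+1}$. For some $t$, this average is at most $K^2$. The product BMO condition bounds the average of $\|M_t''\|_{S^2}^2$ over $\Omega_t$ by $K^2$ as well. The triangle inequality now gives $\sqrt N\le2K$.

## 7. Journé operators and the proof of Theorem 5

Fix $0<\delta\le1$, and let $\mathcal V$ be the span of the indicators of dyadic intervals. Let $\mathcal B$ be a Banach space. A bilinear map $\Lambda:\mathcal V\times\mathcal V\to\mathcal B$ is a *singular form with constant $\gamma$* if the following hold.

**(K)** For disjoint $I,I'\in\mathcal D$ we have $\Lambda(1_I,1_{I'})=\int_{I'}\int_IK(x,x')\,dx'\,dx$. Here $\|K(x,x')\|\le\gamma/|x-x'|$, and for $|h|\le|x-x'|/2$,
$$\|K(x+h,x')-K(x,x')\|+\|K(x,x'+h)-K(x,x')\|\le\frac{\gamma|h|^\delta}{|x-x'|^{1+\delta}} .$$

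**(W)** $\|\Lambda(1_I,1_I)\|\le\gamma|I|$ for all $I\in\mathcal D$.

Let $\mathrm{CZ}$ be the Banach space of bounded operators on $L^2(\mathbb R)$ whose bilinear forms satisfy (K). Its norm is the operator norm plus the kernel constant.

A *weakly bounded Journé operator with constant $\gamma$* is a bilinear form $\langle T\cdot,\cdot\rangle$ on $\mathcal V\otimes\mathcal V$ such that
$$\langle T^x(f_1,g_1)f_2,g_2\rangle=\langle T(f_1\otimes f_2),g_1\otimes g_2\rangle=\langle T^y(f_2,g_2)f_1,g_1\rangle$$
defines two $\mathrm{CZ}$-valued singular forms $T^x,T^y$ with constant $\gamma$. This is Journé's definition [J], with step functions as test functions. If $T$ is $L^2$-bounded and has $\mathrm{CZ}$-valued kernels with constant $\kappa$, then (W) holds automatically with $\gamma\lesssim\|T\|+\kappa$.

Write $I_n=I+n|I|$. Every singular form satisfies
$$\|\Lambda(h_I,h_{I_n})\|+|I|^{-1/2}\big(\|\Lambda(1_{I_n},h_I)\|+\|\Lambda(h_I,1_{I_n})\|\big)\lesssim\gamma(1+|n|)^{-1-\delta}.\tag{7.1}$$
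For $|n|\ge2$, use $\int h_I=0$ and the smoothness of $K$. For $|n|=1$, use the size bound. For $n=0$, split $I$ into halves and use the size bound and (W).

We may therefore define $\Lambda(1,h_I)=\sum_n\Lambda(1_{I_n},h_I)$, and similarly $\Lambda(h_I,1)$. Interpreting $1$ in this way in each variable, the Haar coefficients of $T1$, $T^*1$, $T_1(1)$ and $T_1^*(1)$ are, respectively,
$$\theta_{IJ}=\langle T(1\otimes1),h_I\otimes h_J\rangle,\qquad\vartheta_{IJ}=\langle T(h_I\otimes h_J),1\otimes1\rangle,$$
$$\lambda_{IJ}=\langle T(h_I\otimes1),1\otimes h_J\rangle,\qquad\mu_{IJ}=\langle T(1\otimes h_J),h_I\otimes1\rangle .$$
The double series converge absolutely, by two applications of (7.1).

The reduction to four paraproducts is the usual one in product T1 theorems. We include it because we need it without any BMO assumption. It uses the decomposition of Figiel [Fi] and Beylkin–Coifman–Rokhlin [BCR]. For finite Haar sums $f,g$ on $\mathbb R$, put
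$$(\Pi\Lambda)(f,g)=\sum_I\Big(\Lambda(1,h_I)\langle f\rangle_I\langle g,h_I\rangle+\Lambda(h_I,1)\langle f,h_I\rangle\langle g\rangle_I\Big).$$

**Lemma 7.1.** *For every singular form $\Lambda$ and all finite Haar sums $f,g$, there is an absolutely convergent expansion*
$$(\Lambda-\Pi\Lambda)(f,g)=\sum_{l=1}^3\sum_{n\in\mathbb Z}\sum_Ic_I^{l,n}\langle f,\phi_I^{l,n}\rangle\langle g,\psi_I^{l,n}\rangle.\tag{7.2}$$
*Its coefficients and functions do not depend on $f,g$. They satisfy $\|c_I^{l,n}\|_{\mathcal B}\lesssim\gamma(1+|n|)^{-1-\delta}$ and, for all $u\in L^2(\mathbb R)$,*
$$\sum_I\big(\langle u,\phi_I^{l,n}\rangle^2+\langle u,\psi_I^{l,n}\rangle^2\big)\lesssim\log^2(2+|n|)\|u\|_2^2.\tag{7.3}$$

*Proof.* Let $D_k=E_{k+1}-E_k$. Telescoping gives the finite sum
$$\Lambda(f,g)=\sum_k\big[\Lambda(D_kf,D_kg)+\Lambda(E_kf,D_kg)+\Lambda(D_kf,E_kg)\big].$$
Put $e_{I,n}=|I|^{-1/2}(1_{I_n}-1_I)$, so that $\langle f\rangle_{I_n}=\langle f\rangle_I+|I|^{-1/2}\langle f,e_{I,n}\rangle$. Expanding yields (7.2), with the three triples $(c,\phi,\psi)$ equal to
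$$\big(\Lambda(h_I,h_{I_n}),h_I,h_{I_n}\big),\quad\big(|I|^{-1/2}\Lambda(1_{I_n},h_I),e_{I,n},h_I\big),\quad\big(|I|^{-1/2}\Lambda(h_I,1_{I_n}),h_I,e_{I,n}\big).$$
Only finitely many $I$ contribute, so (7.1) gives both the coefficient bound and absolute convergence.

It remains to prove (7.3) for the functions $e_{I,n}$. We have
$$\sum_I\langle u,e_{I,n}\rangle^2=\sum_k\|(E_ku)(\cdot+n2^{-k})-E_ku\|_2^2 .$$
Write $E_ku=\sum_{m\ge1}D_{k-m}u$. Since $D_{k-m}u$ is constant on dyadic intervals of length $2^{m-k-1}$,
$$\|(D_{k-m}u)(\cdot+n2^{-k})-D_{k-m}u\|_2\le2\min(1,|n|2^{1-m})^{1/2}\|D_{k-m}u\|_2 .$$
Now use Minkowski's inequality and $\sum_{m\geq1}\min(1,|n|2^{1-m})^{1/2}\lesssim\log(2+|n|)$. ∎

*Proof of Theorem 5.* We use two consequences of Lemma 7.1, both obtained from Cauchy–Schwarz in $I$ followed by summation in $n$.

First, the scalar case shows that $S\mapsto\Pi S$ is a bounded linear map from $\mathrm{CZ}$ to the bounded operators on $L^2(\mathbb R)$.

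Second, suppose the coefficients in a series of the form (7.2) are operators acting on the other variable, with norms $O(\gamma(1+|n|)^{-1-\delta})$. Then the series defines an operator on $L^2(\mathbb R^2)$ of norm $O(\gamma)$. Call such an operator a *remainder*.

Let $f_1,f_2,g_1,g_2$ be finite Haar sums, and put $S=T^y(f_2,g_2)\in\mathrm{CZ}$. Apply Lemma 7.1 to $T^x$. Up to a remainder, $\langle T(f_1\otimes f_2),g_1\otimes g_2\rangle$ equals
$$\langle(\Pi T^x)(f_1,g_1)f_2,g_2\rangle=\langle(\Pi S)f_1,g_1\rangle .$$

Next apply Lemma 7.1 to $T^y$. It writes $S$ as $S_0=(\Pi T^y)(f_2,g_2)$ plus a series converging absolutely in $\mathrm{CZ}$. By the first consequence we may apply $\Pi$ to this series term by term, which produces another remainder.

Expanding the definitions shows that
$$\langle(\Pi S_0)f_1,g_1\rangle=U(f_1\otimes f_2,g_1\otimes g_2),$$
where $U$ is the form (2.4) with the coefficients $\lambda,\mu,\theta,\vartheta$ above. Hence, on finite Haar sums,
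$$\|T-U\|\lesssim\gamma .\tag{7.4}$$

The upper bound for $T$ on this dense subspace now follows from (7.4), the bounds for $Q_\theta$ and $Q_\vartheta$, and Theorems 2 and 3. It extends to $\mathcal V\otimes\mathcal V$ by approximating one variable at a time, as follows. For $u,v\in\mathcal V$, the functions $u-E_ku$ and $v-E_kv$ are finite Haar sums, and they converge to $u,v$ in $L^2$ as $k\to-\infty$. The functions $E_ku,E_kv$ are $O(2^k)$ and, for $k$ sufficiently negative, are supported on the two intervals of $\mathcal D_k$ adjacent to $0$. Thus (K) and (W) show that $\Lambda(E_ku,v)$, $\Lambda(u,E_kv)$ and $\Lambda(E_ku,E_kv)$ are $O(|k|2^k)$ for every singular form $\Lambda$, in particular for $T^x$ and $T^y$.

Conversely, suppose that $T$ is bounded. By (7.4), $\|U\|\le\|T\|+C\gamma$. By Lemma 2.2, both $U$ and $U^*$ are local, with $\sigma(U)=\lambda$ and $\sigma(U^*)=\mu$. Theorem 1 gives
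$$\|\lambda\|_{\mathrm{BMO}(S^\infty)}+\|\mu\|_{\mathrm{BMO}(S^\infty)}\le2\pi(\|T\|+C\gamma).\qquad∎$$
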